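# Singularities that are not determined by their Lie algebra of vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lie algebra of derivations is known to determine normal affine varieties and isolated hypersurface singularities of dimension at least three. We show that it determines neither hypersurface germs in general nor isolated complete intersections. In every dimension at least two there are irreducible hypersurface germs, depending on arbitrarily many moduli, that all have the same Lie algebra. For space curves the failure is generic: if a curve is cut out by two general equations of large order $r$, its Lie algebra forgets at least $r^3/25$ moduli.

---

A singularity can often be reconstructed from its vector fields. This note shows where that principle stops.

Let $X\subset(\mathbb C^n,0)$ be a reduced analytic germ with ideal $I_X$. Let $\mathbb D=\operatorname{Der}\mathcal O_n$, and let $\mathbb D_X\subset\mathbb D$ be the subalgebra preserving $I_X$. Extending work of Omori [O], Hauser and Müller [HM1] showed that for $n\ge3$ the topological Lie algebra $\mathbb D_X$ determines $X$; see also [HM2]. This algebra involves the embedding. Its intrinsic counterpart is
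$$\Theta(X)=\operatorname{Der}\mathcal O_X=\mathbb D_X/I_X\mathbb D .$$

Hauser and Müller later proved that $\Theta(X)$ determines isolated hypersurface singularities of dimension at least three [HM3]. Siebert [Si] proved the corresponding statement for normal affine varieties, and Müller [M] for a class of Stanley–Reisner rings. Some hypothesis is needed, because $\mathbb C\{t^2,t^3\}$ and $\mathbb C\{t^3,t^4,t^5\}$ have the same derivations. The second of these rings, however, is not even Gorenstein. This leaves two questions:

- Does $\Theta(X)$ distinguish hypersurfaces with arbitrary singular locus?
- Does $\Theta(X)$ distinguish isolated complete intersection singularities, at least general ones?

Both answers are negative. We know of no earlier counterexample in either class.

## 1. Hypersurfaces are not determined by their vector fields

Fix $n\ge3$ and $k\ge3$, write $z=(z_1,\dots,z_{n-2})$, and put
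$$r=n(k+1)+2,\qquad \lambda=(r-k)(r+1)+2,\qquad e_j=(j+1)(k+1)+2,$$
$$b(s,z)=z_1^r s^{e_0}+\sum_{j=1}^{n-2}z_j^r s^{e_j}.$$
For a polynomial $\gamma(s)$ of degree at most $k-3$, let $X_\gamma\subset(\mathbb C^n,0)$ be the image of
$$(s,z)\longmapsto(x,y,z)=\bigl(s^r,\ s^{r+1}+s^{2r}b(s,z)+s^\lambda\gamma(s),\ z\bigr).\tag{1}$$

**Theorem 1.** *Each $X_\gamma$ is an irreducible hypersurface germ with normalization* (1).

(a) *As a Lie algebra of vector fields in the variables $(s,z)$, the algebra $\Theta(X_\gamma)$ does not depend on $\gamma$.*

(b) *If $X_\gamma\cong X_{\gamma'}$, then $\gamma'(cs)=c'\gamma(s)$ for some $c,c'\in\mathbb C^*$.*

*In particular, for $k\ge5$ the polynomials $\gamma=1+s+c_2s^2+\dots+c_{k-3}s^{k-3}$ give a $(k-4)$-parameter family of pairwise non-isomorphic hypersurfaces with the same Lie algebra.*

*Comments.* (i) For $n=k=3$ one obtains the two surfaces
$$\bigl(s^{14},\ s^{15}+z^{14}(s^{34}+s^{38})+\varepsilon s^{167},\ z\bigr),\qquad\varepsilon=0,1 .$$

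(ii) The identification in (a) is an isomorphism of finite $\mathbb C\{x,z\}$-modules, so it is bicontinuous. The same holds in Theorem 2 below. Remembering the topology of $\Theta(X)$ therefore does not help.

## 2. A general complete intersection curve is not determined by its vector fields

An isolated complete intersection singularity can be non-normal only if it is a curve. Let $\mathfrak m$ be the maximal ideal of $\mathbb C\{x,y_1,y_2\}$ and let $r\ge4$. For a pair $F=(F_1,F_2)$ of elements of $\mathfrak m^r$, denote its zero set by $X_F$. Write
$$F_i=f_i+h_i+\cdots,$$
with $f_i$ and $h_i$ homogeneous of degrees $r$ and $r+1$. We call $F$ *general* if the following hold.

**(G1)** The equations $f_1=f_2=0$ define $r^2$ distinct points of $\mathbb P^2$, none on $x=0$.

**(G2)** If $U$ is a form of degree at most $r-3$, and $\eta$ is a polynomial vector field with $Uh_i+\eta f_i\in(f_1,f_2)$ for $i=1,2$, then $U=0$.

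Let $\mathcal G$ be the vector space of pairs of polynomials all of whose terms have degree between $2r-1$ and $3r-4$.

**Theorem 2.** *Conditions* (G1) *and* (G2) *define a nonempty Zariski open set of $(r+1)$-jets. Let $F$ be general.*

(a) *The Lie algebra $\Theta(X_F)$ depends only on the $(2r-2)$-jet of $F$. In particular, $\Theta(X_{F+G})\cong\Theta(X_F)$ for all $G\in\mathcal G$.*

(b) *There is an absolute constant $r_0$ with the following property. If $r\ge r_0$, then the $G\in\mathcal G$ for which $X_{F+G}$ is isomorphic to any one given germ lie in an algebraic subset of codimension at least $r^3/25$.*

*Comments.* (i) These curves have Milnor number $2r^3-3r^2+1$, which bounds the dimension of the semiuniversal deformation [LS]. So the number of lost moduli is at least a fixed proportion of the number of all deformation parameters.

(ii) There are examples for every $r\ge4$. The pair
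$$F_1=y_1^r-x^r+(x+y_1+y_2)^{r+1},\qquad F_2=y_2^r-x^r\tag{2}$$
is general, and for it the codimension in (b) is at least $\binom{r-1}{3}$. This is shown at the end of §4.

(iii) We do not describe the full set of germs with a given Lie algebra, and we give no criterion for a non-normal germ to be determined. The constant in (b) is not claimed to be optimal.

The two proofs share one idea. If all vector fields on $X$ vanish to high order, they do not notice a change of the embedding by terms close to the conductor. Such a change can still alter the analytic type, and we detect this with differential forms.

## 3. Proof of Theorem 1

We begin with a lemma that serves for both theorems. Let $O=\mathbb C\{x,z\}$, where the list $z$ may be empty. Let $\widetilde O$ be a reduced $O$-algebra, finite and free as a module. The derivations $\partial_x$ and $\partial_{z_j}$ extend uniquely to its total ring of fractions. We assume that $x\partial_x$ and the $\partial_{z_j}$ preserve $\widetilde O$.

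Let $B\subset\mathbb N^c$ be a finite set of exponents, all of total degree at most $\kappa$. Call $a\in\widetilde O^{\,c}$ *adapted* if the monomials $a^i$, $i\in B$, form an $O$-basis of $\widetilde O$, and the algebra generated by $y=xa$ is
$$R=O[y]=\bigoplus_{i\in B}O\,x^{|i|}a^i .$$
Then $x^\kappa\widetilde O\subset R$, and
$$R_l:=R\cap x^l\widetilde O=\bigoplus_{i\in B}O\,x^{\max(l,|i|)}a^i .\tag{3}$$
By the chain rule, the derivations of $R$ are exactly the operators
$$D=u\,\partial_x+\sum_j v_j\,\partial_{z_j}\qquad\text{with }u,v_j\in R\text{ and }Dy\in R^c .$$
We say that $\operatorname{Der}R$ *has order at least $k$* if $u,v_j\in x^k\widetilde O$ for every such $D$.

**Lemma 1.** *Let $a$ and $a'$ be adapted, with rings $R$ and $R'$. Assume that $a'\equiv a \pmod{x^m}$ and $k+m\ge\kappa$. If $\operatorname{Der}R$ and $\operatorname{Der}R'$ both have order at least $k$, they are equal.*

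*Proof.* Corresponding generators (3) of $R_k$ and $R'_k$ differ by elements of $x^{k+m}\widetilde O$. This module lies in both $R_k$ and $R'_k$, so $R_k=R'_k$.

Let $D\in\operatorname{Der}R$. It maps $x^{l+1}\widetilde O$ into $x^{l+k}\widetilde O$ for all $l\ge0$. Hence $u$, the $v_j$ and the components of $Dy$ lie in $R_k=R'_k$. The components of $y'-y$ lie in $x^{m+1}\widetilde O$, so those of $D(y'-y)$ lie in $x^{k+m}\widetilde O\subset R'$. Thus $D\in\operatorname{Der}R'$. The other inclusion follows by symmetry. ∎

For Theorem 1 take $\widetilde O=\mathbb C\{s,z\}$, $x=s^r$, $B=\{0,\dots,r-1\}$ and $\kappa=r-1$. Then $x\partial_x=\theta/r$, where $\theta=s\partial_s$. In (1) we have $y=xa$ with
$$a=s+xb+x^m s^{r-k+2}\gamma,\qquad m=r-1-k\ge2 .$$
Since $a\equiv s\pmod x$, the powers $1,a,\dots,a^{r-1}$ form a basis of $\widetilde O$. Since $y$ satisfies a monic equation of degree $r$ over $O$, the element $a$ is adapted.

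The ring $R$ is the local ring of $X_\gamma$, and it contains $x^\kappa\widetilde O$. So $X_\gamma$ is an irreducible hypersurface with normalization (1). Its singular locus is $\Sigma=\{x=y=0\}$.

*Proof of* (a). By Lemma 1 it is enough to show that $\operatorname{Der}R$ has order at least $k$ for every $\gamma$. Let $D\ne0$ be a derivation. Let $l\ge0$ be maximal such that $u$ and all $xv_j$ lie in $x^l\widetilde O$. We show that $l\ge k+1$, which suffices.

Suppose that $l\le k$. Direct differentiation gives
$$\partial_x y\equiv\Bigl(1+\frac1r\Bigr)a+x\beta\pmod{x^2},\qquad \beta=\frac{(r-1)b+\theta b}{r},\qquad \partial_{z_j}y=x^2\,\partial_{z_j}b .$$
In particular $Dy\in R_l$. By (3) we can write
$$u\equiv x^lU(a)+x^{l+1}U_1(a),\qquad Dy\equiv x^lA(a)+x^{l+1}A_1(a)\pmod{x^{l+2}},$$
$$xv_j\equiv x^lV_j(a)\pmod{x^{l+1}} .$$
Here $U,A,V_j\in\mathbb C\{z\}[T]$ have degree at most $l$, and $U_1,A_1$ have degree at most $l+1$. By the choice of $l$, the polynomials $U,V_j$ are not all zero.

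Insert these expressions into $Dy=u\,\partial_xy+\sum v_j\,\partial_{z_j}y$ and compare coefficients in
$$\widetilde O/x\widetilde O=\mathbb C\{z\}[s]/(s^r).$$
The terms of order $l$ give $A=(1+1/r)\,TU$ as polynomials, so these terms cancel exactly. The terms of order $l+1$ then give
$$U(s)\beta+\sum_jV_j(s)\,\partial_{z_j}b=A_1(s)-\Bigl(1+\frac1r\Bigr)sU_1(s).$$

The right side has degree at most $k+2$ in $s$. The left side is a sum of blocks with exponents in the intervals $[e_j,e_j+k]$, $0\le j\le n-2$. These intervals are disjoint and lie in $[k+3,r-1]$. So every block vanishes. After removing nonzero factors, this reads
$$(r-1+e_0)\,z_1U+r^2V_1=0,\qquad (r-1+e_j)\,z_jU+r^2V_j=0\quad(j\ge1).$$
Since $e_0\ne e_1$, we get $U=0$, and then all $V_j=0$. This contradiction proves (a).

*Proof of* (b). We first reduce to plane branches. Let $C_\gamma$ be the section of $X_\gamma$ by the plane $z=0$. Its local ring is
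$$S_\gamma=\mathbb C\{s^r,\ s^{r+1}+s^\lambda\gamma\}.$$
Its semigroup of orders is generated by $r$ and $r+1$, so $S_\gamma\supset s^{r(r-1)}\mathbb C\{s\}$.

An isomorphism $X_\gamma\to X_{\gamma'}$ extends to an automorphism of $(\mathbb C^n,0)$ preserving $\Sigma$. This automorphism maps the plane $z=0$ to a smooth surface transverse to $\Sigma$, that is, to a graph $z=h(x,y)$. By the implicit function theorem, the preimage of the graph in the normalization of $X_{\gamma'}$ is a curve $z=z(s)$ whose components are divisible by $s^r$. Hence $b(s,z(s))$ is divisible by $s^{r^2}$. The section of $X_{\gamma'}$ by the graph therefore has local ring $S_{\gamma'}$, and $C_\gamma\cong C_{\gamma'}$.

Let $\sigma$ be an automorphism of $\mathbb C\{s\}$ with $\sigma S_{\gamma'}=S_\gamma$. An element of order $r+1$ in $S_\gamma$ is a constant multiple of $s^{r+1}$ modulo $s^{2r}$. Applying this to $\sigma(s^{r+1}+s^\lambda\gamma')$ gives
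$$\sigma(s)\equiv cs\pmod{s^r},\qquad c\ne0.\tag{4}$$

Following Zariski [Z], consider the form $\omega=rx\,dy-(r+1)y\,dx$. Its pullback to the normalization of $C_\gamma$ is
$$\omega_\gamma=r\,s^{\lambda+r}\,\widetilde\gamma(s)\,\frac{ds}{s},\qquad \widetilde\gamma=(\lambda-r-1+\theta)\gamma .$$
We have
$$d(g\omega)=\bigl((2r+1)g+rxg_x+(r+1)yg_y\bigr)\,dx\wedge dy,$$
and the operator applied to $g$ here is invertible on $\mathbb C\{x,y\}$. So every $1$-form on $(\mathbb C^2,0)$ can be written as $df+g\omega$. It follows that
$$\sigma\omega_{\gamma'}=df+g\,\omega_\gamma\qquad\text{with }f,g\in S_\gamma,\ f(0)=0 .$$

Here $f$ has order at least $\lambda+r$. The numbers $\lambda+r,\dots,\lambda+r+k-3$ are
$$(r-k+1)r+j,\qquad r-k+2\le j\le r-1,$$
and none of them belongs to the semigroup. Thus $f$ has order at least $\lambda+r+k-2$. Using (4) and $g\equiv g(0)\pmod{s^r}$, we obtain
$$c^{\lambda+r}\,\widetilde{\gamma'}(cs)\equiv g(0)\,\widetilde\gamma(s)\pmod{s^{k-2}} .$$
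Both sides are polynomials of degree at most $k-3$, so they are equal.

The operator $\lambda-r-1+\theta$ is invertible on polynomials and commutes with rescaling. Hence $\gamma'(cs)=c'\gamma(s)$ for a constant $c'$. By symmetry, $\gamma$ vanishes if and only if $\gamma'$ does, so we may take $c'\ne0$. ∎

## 4. Proof of Theorem 2

Assume (G1). Then $f_1,f_2$ is a regular sequence. It generates a radical ideal, which is the ideal of initial forms of $I=(F_1,F_2)$.

Let $\Lambda\subset\mathbb C^2$ be the set of solutions of $f_1(1,\alpha)=f_2(1,\alpha)=0$. All $r^2$ solutions are simple. Put
$$O=\mathbb C\{x\},\qquad\widetilde O=O^\Lambda,\qquad\kappa=2r-2 .$$
By the implicit function theorem, the system $x^{-r}F(x,xa)=0$ has a unique solution $a\in\widetilde O^{\,2}$ whose component at $\alpha$ starts with $\alpha$. The branches of $X_F$ are given by $y=xa$.

Choose monomials $y^i$, $i\in B$, forming a basis of $\mathbb C[y]/(f_1(0,y),f_2(0,y))$. There are $r^2$ of them, each of degree at most $\kappa$. By induction on the degree they span $\mathbb C[y]/(f_1(1,y),f_2(1,y))=\mathbb C^\Lambda$. So the $a^i$ form a basis of $\widetilde O$.

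By Nakayama's lemma the $y^i$ generate $R=\mathbb C\{x,y\}/I$ over $O$, and their images $x^{|i|}a^i$ are independent. Hence $R$ embeds in $\widetilde O$ and $a$ is adapted. Formula (3) shows that $R_l=\mathfrak m^lR$.

Let $E$ denote the Euler vector field of $\mathbb C^3$.

**Lemma 2.** *Let $\eta$ be a vector field whose coefficients are forms of degree $l\le r-1$. If $\eta f_1,\eta f_2\in(f_1,f_2)$, then $\eta=UE$ for a form $U$.*

*Proof.* Along the $r^2$ lines $f_1=f_2=0$, the field $\eta$ is parallel to $E$. The components of the cross product $\eta\times E$ therefore lie in $(f_1,f_2)$. They have degree at most $r$, so they are constant linear combinations of $f_1$ and $f_2$. The identity $E\cdot(\eta\times E)=0$ is then a relation between $f_1$ and $f_2$ with linear coefficients, and such a relation is trivial. Hence $\eta\times E=0$. ∎

*Generality is an open, nonempty condition.* Fix $d\le r-3$. Consider the linear map
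$$(U,\eta)\longmapsto (Uh_i+\eta f_i)_{i=1,2}\bmod(f_1,f_2),$$
where $U$ is a form of degree $d$ and the coefficients of $\eta$ are forms of degree $d+2$. Over the set where (G1) holds, this is a map of vector bundles. By Lemma 2, the kernel elements with $U=0$ form a space of constant dimension. Condition (G2) says that the kernel is no larger, which is an open condition.

For the pair (2), a relation as in (G2) gives $U\cdot(x+y_1+y_2)^{r+1}=0$ in
$$\mathbb C[x,y_1,y_2]/(x^{r-1},y_1^{r-1},y_2^r).$$
This is the cohomology ring of $\mathbb P^{r-2}\times\mathbb P^{r-2}\times\mathbb P^{r-1}$. By the hard Lefschetz theorem, as used by Stanley [St], multiplication by $(x+y_1+y_2)^{3r-5-2d}$ is injective in degree $d$. For $d\le r-3$ this exponent is at least $r+1$, and the ring has no relations of degree $d$. So $U=0$, and (2) is general.

**Lemma 3.** *Let $F$ be general. If $\xi\in\mathbb D$ satisfies $\xi F_1,\xi F_2\in I+\mathfrak m^{2r-1}$, then the coefficients of $\xi$ lie in $\mathfrak m^{r-1}$.*

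*Proof.* Suppose that $\xi=\xi_l+\xi_{l+1}+\cdots$, graded by the degree of the coefficients, with $\xi_l\neq0$ and $l\le r-2$. Taking initial forms gives $\xi_lf_i\in(f_1,f_2)$. By Lemma 2, $\xi_l=UE$ with $U\ne0$ of degree $l-1\le r-3$.

The series $\xi F_i-rUF_i$ lies in $I+\mathfrak m^{2r-1}$ and has order at least $r+l$. Its part of degree $r+l$ is $Uh_i+\xi_{l+1}f_i$. Since $r+l<2r-1$, this part lies in $(f_1,f_2)$, contradicting (G2). ∎

*Proof of* (a). Let $F'\equiv F\pmod{\mathfrak m^{2r-1}}$. Then $F'$ is general and $a'\equiv a\pmod{x^{r-1}}$. Derivations of $R$ and $R'$ lift to $\mathbb D$, so by Lemma 3 both derivation algebras have order at least $r-1$. Lemma 1, with $k=m=r-1$, shows that they coincide.

*Proof of* (b). Isomorphic curves are defined by contact equivalent pairs. Their $(3r-4)$-jets therefore lie in one orbit of the algebraic group of jets of contact transformations. It suffices to show that, at every point $F+G$, the tangent space of the orbit meets $\mathcal G$ in codimension at least $r^3/25$.

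Since $F+G$ is again general, we rename it $F$. The intersection in question is contained in
$$\mathcal T=\{H\in\mathcal G:\ H\equiv\xi F \bmod (I+\mathfrak m^{3r-3})\ \text{ for some }\xi\in\mathbb D\}.$$
We shall produce many linear forms vanishing on $\mathcal T$. The construction is a truncated version of the classical duality between first-order deformations and torsion differentials of a curve; compare [BG].

Let $M$ be the matrix $\partial F/\partial y$ evaluated on the branches. It equals $x^{r-1}$ times an invertible matrix over $\widetilde O$. Since $\mathfrak m^{2r-1}R=x^{2r-1}\widetilde O$, the map
$$\delta:\mathcal G\longrightarrow\bigl(x^r\widetilde O/x^\kappa\widetilde O\bigr)^2,\qquad H\longmapsto M^{-1}H,$$
is surjective.

Put $\dot y=dy/dx\in\widetilde O^{\,2}$. For $\xi=u\,\partial_x+v\cdot\partial_y$, differentiating $F(x,y(x))=0$ gives $\xi F=M(v-u\dot y)$ on the branches. Together with Lemma 3, this shows that every $H\in\mathcal T$ satisfies
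$$\delta(H)=v-u\dot y\qquad\text{for some }v\in R^2,\ u\in R_{r-1}.\tag{5}$$

For $w\in\widetilde O$, let $\rho(w)$ be the sum over all branches of the residues of $w\,dx/\det M$. The form $dx/\det M$ generates the dualizing module of the complete intersection $R$, so $\rho(R)=0$. Moreover, $\det M$ is $x^\kappa$ times a unit. Hence $\rho$ vanishes on $x^\kappa\widetilde O$, and $(w,w')\mapsto\rho(ww')$ is a perfect pairing between $\widetilde O/x^{r-2}\widetilde O$ and $x^r\widetilde O/x^\kappa\widetilde O$.

Let $Q$ be the space of pairs $q=(q_1,q_2)$ of polynomials in $x,y_1,y_2$ of degree at most $r-3$ such that
$$q\cdot\dot y\in R+x^{r-1}\widetilde O .$$
For $q\in Q$, the linear form $H\mapsto\rho(q\cdot\delta(H))$ vanishes on $\mathcal T$. Indeed, in (5) we have $q\cdot v\in R$ and $u\,(q\cdot\dot y)\in R+x^\kappa\widetilde O$.

Polynomials of degree at most $r-3$ inject into $R/R_{r-2}\subset\widetilde O/x^{r-2}\widetilde O$. Since the pairing is perfect and $\delta$ is surjective, a nonzero $q$ gives a nonzero linear form on $\mathcal G$. Therefore
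$$\operatorname{codim}\mathcal T\ge\dim Q.\tag{6}$$

It remains to estimate $\dim Q$. Consider the pairs $q$ whose terms have degree between $l$ and $r-3$. They form a space of dimension $2\sum_{j=l}^{r-3}\binom{j+2}2$. For them $q\cdot\dot y\in x^l\widetilde O$, so the number of conditions for membership in $Q$ is at most
$$\dim\frac{x^l\widetilde O}{R_l+x^{r-1}\widetilde O}=\sum_{j=l}^{r-2}\left(r^2-\binom{j+2}2\right).$$
Taking $l=\lfloor5r/6\rfloor$ gives
$$\dim Q\ \ge\ \sum_{j=l}^{r-3}\left(3\binom{j+2}2-r^2\right)-r^2
=r^3\int_{5/6}^1\Bigl(\frac32t^2-1\Bigr)dt+O(r^2)
=\frac{19}{432}\,r^3+O(r^2).$$
This bound is independent of $F$, and $19/432>1/25$. With (6), this proves (b). ∎

Finally, we justify Comment (ii) of §2. For the pair (2), perturbed by any $G\in\mathcal G$, the function $a_2$ is constant modulo $x^{r-1}$ on each branch. Hence $x\dot y_2\equiv y_2\pmod{x^r}$, and $Q$ contains $(0,xp)$ for every polynomial $p$ of degree at most $r-4$. By (6), the codimension is at least $\binom{r-1}3$.
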